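\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1:}}

\begin{document}
\title[Return times and automorphisms of Short $\C^2$'s]{Return times and the automorphism group of certain Short $\C^2$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Green's function of a H\'enon map $H(x,y)=(y,p(y)-ax)$ of degree $d\ge 2$. We give a short proof of the theorem of Bera, Pal and Verma on the Short $\C^2$ $\Om_c=\{G<c\}$ and its punctured version $\Om'_c=\{0<G<c\}$: the fundamental group of $\Om'_c$ is $\Z[1/d]$, the group $\Aut(\Om'_c)$ lies between $\C$ and $\C\rtimes\Z_{d^2-1}$, and $\Aut(\Om_c)$ embeds in it. No covering space is used. Instead, we estimate the times at which an orbit of the Hamiltonian vector field of $\pa G$ comes back close to its starting point.
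\end{abstract}

\maketitle

\section{Introduction}

\noindent Forn{\ae}ss \cite{F} discovered that an increasing union of biholomorphic copies of the ball in $\C^2$ can have identically vanishing Kobayashi metric and still carry a non-constant bounded plurisubharmonic function. Such domains are called {\it Short} $\C^2$'s, and the sub-level sets of the Green's function of a H\'enon map are the basic examples. Bera, Pal and Verma \cite{BPV} proved that these examples have few automorphisms. This note gives a short proof of their theorem, which uses nothing about H\'enon maps beyond the Green's function and the B\"ottcher coordinate.

\medskip

We first state what is needed about these two objects; see \cite{BS}, \cite{HOV} or \cite[Chapter 7]{MNTU}. Throughout,
\[
H(x,y)=(y,\,p(y)-ax),\qquad p(y)=y^d+a_{d-2}y^{d-2}+\cdots+a_0,
\]
with $a\ne0$ and $d\ge2$. Let $K^+$ be the set of points with bounded forward orbit and let $U^+=\C^2\setminus K^+$. The Green's function
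\[
G=\lim_{n\to\infty}d^{-n}\log^+\Vert H^n\Vert
\]
is continuous and plurisubharmonic on $\C^2$. It vanishes on $K^+$, is positive and pluriharmonic on $U^+$, and satisfies $G\circ H=d\cdot G$. For a fixed large $R$, the set $V_R^+=\{|y|>\max(|x|,R)\}$ is mapped into itself by $H$, and $U^+=\bigcup_{n\ge 0}H^{-n}(V_R^+)$. The B\"ottcher coordinate is a holomorphic function $\phi$ on $V_R^+$ such that, for some constant $C$,
\begin{equation}\label{bottcher}
\phi\circ H=\phi^d,\qquad \log|\phi|=G,\qquad |\phi-y|\le C .
\end{equation}
The last estimate is read off from the definition $\phi=y\prod_{j\ge0}(y_{j+1}/y_j^d)^{1/d^{j+1}}$, where $y_j$ is the second coordinate of $H^j(x,y)$, because $y_{j+1}/y_j^d=1+O(1/|y|)$ uniformly in $j$. For $c>0$, put
\[
\Om_c=\{G<c\},\qquad \Om'_c=\Om_c\setminus K^+=\{0<G<c\}.
\]

Earlier work on the automorphisms of these domains goes through a model due to Hubbard and Oberste-Vorth \cite{HOV}. They showed that $\pi_1(U^+)\simeq\Z[1/d]$, and that the cover belonging to the subgroup $\Z$ is $\C\times\{|\z|>1\}$, on which $H$ lifts to $(s,\z)\mapsto((a/d)s+Q(\z),\z^d)$ for a polynomial $Q$. Bousch \cite{Bo} used the model to compute $\Aut(U^+)$ when $d=2$. In \cite{BPV}, the analogous cover of $\Om'_c$ is built, its deck transformations are computed, and the lifts of automorphisms are tested against them. The same method underlies the later refinements. Bera and Verma \cite{BV} treat compositions of H\'enon maps and show that $\Aut(\Om_c)$ is a finite cyclic group of affine maps. Mahima and Pal treat super-level sets in \cite{MP1}, and in \cite{MP2} they determine the finite part of the group from the coefficients of $p$.

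\medskip

The passage from $\Om_c$ to $\Om'_c$ is provided by the following statement, which contains \cite[Proposition 1.2]{BPV}.

\begin{prop}\label{Kplus}
If $f:\Om_{c_1}\to\Om_{c_2}$ is a biholomorphism, then $G\circ f=d^jG$ for some $j\in\Z$. In particular $f(K^+)=K^+$, and $f$ maps $\Om'_{c_1}$ onto $\Om'_{c_2}$.
\end{prop}

Write $\mu_m\simeq\Z_m$ for the group of $m$-th roots of unity, and $\C\rtimes\mu_m$ for the set $\C\times\mu_m$ with the product
\[
(t,\eta)(t',\eta')=(t+\eta^{d+1}t',\,\eta\eta').
\]
Let $\Gamma_d=\C\rtimes\mu_{d^2-1}$. The main result is \cite[Theorem 1.3]{BPV}, in the following form.

\begin{thm}\label{main}
For every $c>0$, the set $\Om'_c$ is connected and $\pi_1(\Om'_c)\simeq\Z[1/d]$. There is a divisor $m$ of $d^2-1$ such that $\Aut(\Om'_c)\simeq\C\rtimes\mu_m$, and restriction embeds $\Aut(\Om_c)$ in $\Aut(\Om'_c)$. Thus
\[
\C\subseteq\Aut(\Om'_c)\subseteq\Gamma_d\qquad\text{and}\qquad\Aut(\Om_c)\subseteq\Gamma_d .
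\]
\end{thm}

\begin{rem}
The group $\Gamma_d$ is the one obtained in \cite[Section 6]{BPV}, namely the group of maps $(s,\z)\mapsto(\beta s+\gamma,\alpha\z)$ with $\beta^{d-1}=1$ and $\alpha^{d+1}=\beta$. It is a central extension of $\Z_{d-1}\ltimes\C$ by $\Z_{d+1}$, and in the statement of \cite[Theorem 1.3]{BPV} it is written as $(\Z_{d-1}\ltimes\C)\times\Z_{d+1}$. For even $d$ we have $\mu_{d^2-1}=\mu_{d-1}\times\mu_{d+1}$, so $\Gamma_d$ is indeed this direct product.

For odd $d$ the product has to be read as the extension $\Gamma_d$, since the bound is false for the direct product. To see this, take $p(y)=y^d$ and $L(x,y)=(\eta x,\eta^dy)$, with $\eta$ a generator of $\mu_{d^2-1}$. Then $H\circ L=L^d\circ H$, so $G\circ L=G$, and $L$ is an automorphism of $\Om_c$ and of $\Om'_c$ of order $d^2-1$. But the order of any torsion element of the direct product divides $\operatorname{lcm}(d-1,d+1)=(d^2-1)/2$.
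\end{rem}

Here is the idea of the proof. The Hamiltonian vector field of $2\pa G$ is complete on $U^+$, and its flow is the copy of $\C$ in Theorem \ref{main}. The orbit of a point $z$ comes back close to $z$ at times $t_n$ which are, up to a constant factor, asymptotic to $(d/a)^n\phi(H^n(z))^{d+1}$. An automorphism $f$ preserves the flow up to a constant change of speed $\beta$, so it multiplies these times by $\beta$. Hence
\begin{equation}\label{idea}
\left(\frac{\phi(H^n(f(z)))}{\phi(H^n(z))}\right)^{d+1}\longrightarrow\beta ,
\end{equation}
and the theorem follows quickly. Only the estimate $\phi=y+O(1)$ goes into this. The cover, the polynomial $Q$, the deck transformations and the lifting of automorphisms are not needed. The comparison of return times is local, and so it also yields Proposition \ref{Kplus}. The proof in \cite{BPV} that $K^+$ is preserved relies instead on the density of stable manifolds in $\pa K^+$ and on the theorem of Bedford and Kim \cite{BK} that $\pa K^+$ is not smooth.

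Several ingredients are borrowed. The coordinates in Section 2 and the time function in Section 3 are the first steps of the construction in \cite{HOV} (see \cite[Lemma 7.3.7]{MNTU}), and $\pi_1$ is computed as it is there for $U^+$. In their model, our flow is translation in $s$, and our return times are, to leading order, the displacements of deck transformations. Related vector fields on Kato surfaces appear in \cite{DO}. The use of Liouville's theorem along orbits, and the repelling fixed point argument applied to \eqref{idea}, are taken from \cite{BPV}, which builds on \cite{Bo}. The contribution of this note is the direct route to \eqref{idea}, in Lemma \ref{return} and Proposition \ref{rigid}.

\medskip

Two more known results, from \cite[Theorem 1.5]{BPV} and \cite{BV} respectively, follow in a few lines.

\begin{cor}\label{cor}
{\rm (i)} $\Om_{c_1}$ and $\Om_{c_2}$ are biholomorphic exactly when $c_2=d^jc_1$ for some $j\in\Z$.

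{\rm (ii)} $\Aut(\Om_c)$ is cyclic, and its order divides $d^2-1$.
\end{cor}

\section{The fundamental group of $\Om'_c$}

\noindent We begin by making $\phi$ into a coordinate. Fix a large $\rho$ and let
\[
V=\{(x,y)\in V_R^+:\ |\phi(x,y)|>\max(\rho,2|x|)\}.
\]

\begin{lem}\label{chart}
The map $(x,y)\mapsto(x,\z)=(x,\phi(x,y))$ is a biholomorphism from $V$ onto $\{|\z|>\max(\rho,2|x|)\}$. The derivative $\phi_y=\pa\phi/\pa y$ satisfies
\begin{equation}\label{deriv}
|1/\phi_y-1|\le C'/|\z|\le 1/2
\end{equation}
on $V$, for a constant $C'$. Moreover, $H(V)\subset V$ and $U^+=\bigcup_{n\ge0}H^{-n}(V)$.
\end{lem}

\begin{proof}
Let $|\z|>\max(\rho,2|x|)$. Then $(x,y)\in V_R^+$ whenever $|y-\z|\le|\z|/4$. By \eqref{bottcher} and Rouch\'e's theorem, the equation $\phi(x,y)=\z$ has exactly one solution $y$ in this disc. It has no other solution with $(x,y)\in V_R^+$, as every solution satisfies $|y-\z|\le C$. Cauchy's estimate for $\phi-y$, on the disc of radius $|\z|/8$ about the solution, gives $|\phi_y-1|\le8C/|\z|$. This proves the first two assertions.

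If $(x,y)\in V_R^+$ and $|\phi(x,y)|>\rho$, then $H(x,y)\in V$, because $|\phi|^d>2(|\phi|+C)\ge2|y|$. Every forward orbit in $U^+$ contains such a point, so the remaining assertions follow.
\end{proof}

For $z\in H^{-n}(V)$, let $(x_n(z),\z_n(z))$ be the $(x,\z)$-coordinates of $H^n(z)$. For a given $z\in U^+$, these are defined for all large $n$. The first coordinate of $H(x,y)$ is $y$, so \eqref{bottcher} gives
\begin{equation}\label{rec}
\z_{n+1}=\z_n^d,\qquad |\z_n|=e^{d^nG},\qquad |x_{n+1}-\z_n|\le C
\end{equation}
on $H^{-n}(V)$.

\begin{prop}\label{pi1}
The sets $\Om'_c$ and $\Om_c$ are connected, and $\pi_1(\Om'_c)\simeq\Z[1/d]$.
\end{prop}

\begin{proof}
The open sets $W_n=\Om'_c\cap H^{-n}(V)$ increase to $\Om'_c$, and $(x_n,\z_n)$ identifies $W_n$ with
\[
\{\rho<|\z|<e^{d^nc},\ |x|<|\z|/2\}.
\]
For large $n$, this is homeomorphic to the product of a disc and an annulus. So $W_n$ is connected, and the winding number of $\z_n$ identifies $\pi_1(W_n)$ with $\Z$. Since $\z_{n+1}=\z_n^d$, the inclusion $W_n\subset W_{n+1}$ induces multiplication by $d$. Loops and homotopies have compact images, so $\pi_1(\Om'_c)$ is the direct limit of these groups, which is $\Z[1/d]$. Finally, $\Om_c$ is connected along with $\Om'_c$, since a component contained in $K^+$ would have empty boundary.
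\end{proof}

\section{Construction of a flow on $U^+$}

\noindent Since $G$ is pluriharmonic on $U^+$, the form $\om=2\pa G$ is holomorphic and closed there. On $H^{-n}(V)$ it equals $d^{-n}\,\dd\z_n/\z_n$, so it has no zeros. Define a holomorphic vector field on $U^+$ by $\iota_X(\dd x\wedge\dd y)=\om$, that is,
\[
X=2\frac{\pa G}{\pa y}\,\frac{\pa}{\pa x}-2\frac{\pa G}{\pa x}\,\frac{\pa}{\pa y}.
\]
It spans the kernel of $\om$, and $Xx=\phi_y/\phi$ on $V$. Pulling back by $H$ multiplies $\om$ by $d$ and $\dd x\wedge\dd y$ by $a$, so $H_*X=(a/d)X$. Therefore, on $H^{-n}(V)$,
\begin{equation}\label{field}
X\z_n=0,\qquad Xx_n=\Big(\frac ad\Big)^n\,\frac{\phi_y\circ H^n}{\z_n}.
\end{equation}

\begin{prop}\label{flow}
The field $X$ is complete, and its flow $\Phi_t$ is a free action of $\C$ on $U^+$ which preserves $G$. Let $z\in H^{-n}(V)$, let $\z=\z_n(z)$, and let $D=\{w\in H^{-n}(V):\z_n(w)=\z\}$.
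\begin{itemize}
\item[(i)] Every $w\in D$ equals $\Phi_t(z)$, where
\begin{equation}\label{time}
t=(d/a)^n\,\z\,\big(x_n(w)-x_n(z)\big)(1+\epsilon),\qquad|\epsilon|\le C'/|\z|.
\end{equation}
\item[(ii)] If $|x_n(z)|\le|\z|/4$ and $|t|<|d/a|^n|\z|^2/10$, then $\Phi_t(z)\in D$.
\end{itemize}
Two points $z,w$ lie on the same orbit if and only if $\z_n(z)=\z_n(w)$ for all large $n$.
\end{prop}

\begin{proof}
The curve $D$ is tangent to $X$, and $x_n$ identifies it with the disc $|x|<|\z|/2$. Regard $\phi_y$ as a function of $(x,\z)$ and, for $w\in D$, put
\[
T(w)=\Big(\frac da\Big)^n\z\int_{0}^{x_n(w)}\frac{\dd x}{\phi_y}.
\]
Then $XT=1$ by \eqref{field}. Integrating \eqref{deriv} along a segment shows that, for any two points $z,w\in D$, the difference $T(w)-T(z)$ has the form \eqref{time}, with $|\epsilon|\le1/2$. So $T$ is injective, and $t\mapsto T^{-1}(T(z)+t)$ is the integral curve of $X$ through $z$.

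Suppose $|x_n(z)|\le|\z|/4$. On the circle $|x_n(w)-x_n(z)|=|\z|/5$ in $D$, we have $|T(w)-T(z)|\ge r_n:=|d/a|^n|\z|^2/10$. By Rouch\'e's theorem, the integral curve is defined on $|t|<r_n$, where it is injective and stays in $D$.

For fixed $z\in U^+$, \eqref{rec} shows that $|x_n(z)|\le|\z_n(z)|/4$ for all large $n$, and that $r_n\to\infty$. So the integral curve through $z$ is entire and injective, and all the assertions follow.
\end{proof}

From now on, the words {\it orbit} and {\it invariant} refer to this flow. Given $z\in U^+$, choose a ball $B\subset H^{-n_0}(V)$ centred at $z$, and let $\ell_z$ be the primitive of $\om$ on $B$ that vanishes at $z$. Then
\begin{equation}\label{local}
\z_n(w)=\z_n(z)\,e^{d^n\ell_z(w)}\qquad(w\in B,\ n\ge n_0).
\end{equation}
Hence $w\in B$ lies on the orbit of $z$ if and only if $\ell_z(w)\in2\pi i\,\Z[1/d]$. The next lemma measures how long the orbit takes to reach such points. We write $A_n\sim B_n$ when $A_n/B_n\to1$.

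\begin{lem}\label{return}
Let $k$ be an integer not divisible by $d$. Suppose that $w_n\in B$ and $\ell_z(w_n)=2\pi ik/d^{n+1}$ for all large $n$. Then $w_n=\Phi_{t_n}(z)$, where
\[
t_n\sim\big(e^{2\pi ik/d}-1\big)\Big(\frac da\Big)^{n+1}\z_n(z)^{d+1}.
\]
\end{lem}

\begin{proof}
By \eqref{local}, $\z_n(w_n)=e^{2\pi ik/d}\z_n(z)$. So \eqref{rec} gives
\begin{gather*}
\z_{n+1}(w_n)=\z_{n+1}(z)=\z_n(z)^d,\\
x_{n+1}(w_n)-x_{n+1}(z)=\big(e^{2\pi ik/d}-1\big)\z_n(z)+O(1).
\end{gather*}
Now apply \eqref{time} with $n+1$ in place of $n$.
\end{proof}

Such points always exist. On a small holomorphic disc $\Sigma$ through $z$ transverse to $X$, the function $\ell_z$ is a coordinate. So there are points $w_n\in\Sigma\setminus\{z\}$ with
\begin{equation}\label{points}
\ell_z(w_n)=2\pi i/d^{n+1},\qquad w_n\to z.
\end{equation}

\begin{lem}\label{unique}
A holomorphic function on an invariant domain $W\subset U^+$ which is constant on one orbit is constant.
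\end{lem}

\begin{proof}
Suppose $g$ vanishes on the orbit of $z$, and take $\Sigma\subset W$ as above. For each $t$, the function $g\circ\Phi_t$ vanishes at the points \eqref{points}, hence on $\Sigma$. The discs $\Phi_t(\Sigma)$ cover a neighbourhood of $z$, so $g\equiv0$.
\end{proof}

\section{Return times and Proposition \ref{Kplus}}

\begin{prop}\label{rigid}
Let $f$ be a biholomorphism from an invariant domain $W\subset U^+$ onto an open subset of $\Om'_c$. Then there exist $j\in\Z$ and $\beta\in\C^*$ such that
\[
G\circ f=d^jG,\qquad f\circ\Phi_t=\Phi_{\beta t}\circ f\quad(t\in\C),
\]
and, for every $z\in W$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\left(\frac{\z_{n-j}(f(z))}{\z_n(z)}\right)^{d+1}=\beta\Big(\frac da\Big)^j .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1:} For $z\in W$, the function $t\mapsto G(f(\Phi_t(z)))$ is bounded and harmonic on $\C$, hence constant. Thus $f^*\om$ annihilates $X$. It follows that
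\[
f^*\om=h\,\om,\qquad Df(X)=\beta\cdot(X\circ f),
\]
for some holomorphic functions $h$ and $\beta$ on $W$ without zeros. We claim that both are constant. By Lemma \ref{unique}, it is enough to check this along an orbit.

As $\om$ and $f^*\om$ are closed, $\dd h\wedge\om=0$, and so $Xh=0$. As for $\beta$, integrating the second identity gives
\[
f(\Phi_t(z))=\Phi_{\tau(t)}(f(z)),\qquad\tau(t)=\int_0^t\beta(\Phi_s(z))\,\dd s .
\]
The entire function $\tau$ is injective, since $f$ is injective and the action is free. So $\tau$ is linear, and $\beta$ is constant along the orbit. This proves the claim, and also that $f\circ\Phi_t=\Phi_{\beta t}\circ f$.

\step{2} Fix $z\in W$ and take $w_n=\Phi_{t_n}(z)$ as in \eqref{points}. By Step 1, for large $n$,
\[
f(w_n)=\Phi_{\beta t_n}(f(z)),\qquad\ell_{f(z)}(f(w_n))=2\pi ih/d^{n+1}.
\]
Since $f(w_n)$ lies on the orbit of $f(z)$, we have $h\in\Z[1/d]$. Write $h=kd^j$, where $j,k\in\Z$ and $d$ does not divide $k$. Then $\ell_{f(z)}(f(w_n))=2\pi ik/d^{n-j+1}$. So Lemma \ref{return} computes both $t_n$, at the point $z$, and $\beta t_n$, at the point $f(z)$. Dividing one result by the other gives
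\[
\left(\frac{\z_{n-j}(f(z))}{\z_n(z)}\right)^{d+1}\longrightarrow\ \beta\Big(\frac da\Big)^j\,\frac{e^{2\pi i/d}-1}{e^{2\pi ik/d}-1}.
\]
The left side has modulus $\exp\big((d+1)d^n\big(d^{-j}G(f(z))-G(z)\big)\big)$, and the limit is finite and non-zero. Hence $G(f(z))=d^jG(z)$. This holds for every $z\in W$, so $h=d^j$. Thus $k=1$, which gives \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Kplus}]
The function $u=G\circ f$ is continuous, bounded and plurisubharmonic on $\Om_{c_1}$. By Liouville's theorem for subharmonic functions, it is constant on each orbit in $\Om'_{c_1}$. So the open set $\Om'_{c_1}\cap\{u>0\}$ is invariant.

This set is not empty. Otherwise $u$ would vanish off $K^+$. Each line $\{x=x_0\}$ meets $K^+$ in a compact set, because $V_R^+\subset U^+$. The maximum principle on these lines would then give $u\equiv0$, which is absurd.

Let $W$ be a component of $\Om'_{c_1}\cap\{u>0\}$. By Proposition \ref{rigid}, $u=d^jG$ on $W$. Therefore $u>0$ on the closure of $W$ in $\Om'_{c_1}$, and so $W$ is closed in $\Om'_{c_1}$. By Proposition \ref{pi1}, $W=\Om'_{c_1}$. Thus $f(\Om'_{c_1})\subset\Om'_{c_2}$, and the same reasoning applies to $f^{-1}$. Hence $f(K^+)=K^+$, and $u=d^jG$ on all of $\Om_{c_1}$.
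\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent The topological assertions are in Proposition \ref{pi1}. By Proposition \ref{Kplus} and the identity theorem, restriction embeds $\Aut(\Om_c)$ in $\Aut(\Om'_c)$. By Proposition \ref{flow}, the maps $\Phi_t$ form a subgroup of $\Aut(\Om'_c)$ isomorphic to $\C$. It remains to compare $\Aut(\Om'_c)$ with this subgroup.

\step{1} {\it A homomorphism $\chi:\Aut(\Om'_c)\to\mu_{d^2-1}$.} Apply Proposition \ref{rigid} to $f\in\Aut(\Om'_c)$. Since $G$ and $G\circ f$ both have range $(0,c)$, we have $j=0$. Fix $z\in\Om'_c$ and, for large $n$, put
\[
\alpha_n=\frac{\z_n(f(z))}{\z_n(z)}.
\]
By \eqref{rec} and \eqref{limit},
\[
|\alpha_n|=1,\qquad\alpha_{n+1}=\alpha_n^d,\qquad\alpha_n^{d+1}\to\beta .
\]
Thus $\beta$ is a fixed point of $\xi\mapsto\xi^d$, with multiplier $d$, and it is the limit of the successive iterates $\alpha_n^{d+1}$. Iterates can converge to a repelling fixed point only by landing on it. So, for large $n$,
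\[
\alpha_n\alpha_{n+1}=\alpha_n^{d+1}=\beta,\qquad\text{and hence}\qquad\alpha_n=\alpha_{n+2}=\alpha_n^{d^2}.
\]
Let $\chi(f)$ be the eventual value of $\alpha_{2n}$. Then $\chi(f)\in\mu_{d^2-1}$ and $\beta=\chi(f)^{d+1}$, so that
\begin{equation}\label{conj}
f\circ\Phi_t=\Phi_{\chi(f)^{d+1}t}\circ f .
\end{equation}

On a small ball about $z$, the $\alpha_n$ with $n$ large are holomorphic functions of modulus one, hence constants. So $\chi(f)$ is locally constant as a function of $z$, and by connectedness it does not depend on $z$. Computing $\chi(f)$ at $g(z)$, and $\chi(g)$ at $z$, now gives $\chi(f\circ g)=\chi(f)\chi(g)$.

\step{2} {\it The kernel of $\chi$ is $\{\Phi_t:t\in\C\}$.} By the last assertion of Proposition \ref{flow}, $\chi(f)=1$ if and only if $f(z)=\Phi_s(z)$ for some $s\in\C$. In that case, \eqref{conj} shows that $f=\Phi_s$ on the whole orbit of $z$. Applying Lemma \ref{unique} to the two components of $f-\Phi_s$, we get $f=\Phi_s$ on $\Om'_c$.

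\step{3} {\it The extension splits.} The image of $\chi$ is $\mu_m$ for some divisor $m$ of $d^2-1$. Choose $g$ such that $\eta=\chi(g)$ generates $\mu_m$. By Step 2, $g^m=\Phi_s$ for some $s$. Since $g$ commutes with $g^m$, \eqref{conj} gives $\eta^{d+1}s=s$, and so $g$ also commutes with $\Phi_{-s/m}$. Replacing $g$ by $\Phi_{-s/m}\circ g$, we may assume that $g^m$ is the identity. By \eqref{conj} and Step 2, the map $(t,\eta^r)\mapsto\Phi_t\circ g^r$ is then an isomorphism from $\C\rtimes\mu_m$ onto $\Aut(\Om'_c)$. \qed

\section{Proof of Corollary \ref{cor}}

\noindent For (i), the condition is necessary by Proposition \ref{Kplus}, and it is sufficient because $H^j(\Om_c)=\Om_{d^jc}$.

For (ii), we show that $\chi$ is injective on $\Aut(\Om_c)$. Suppose that $f\in\Aut(\Om_c)$ agrees with $\Phi_s$ on $\Om'_c$. Then $f$ and $\Phi_s$ together define a holomorphic map $F$ on $\Om_c\cup U^+=\C^2$. Let $g(y)$ be the first coordinate of $F(0,y)$. For large $|y|$, parts (ii) and (i) of Proposition \ref{flow}, with $n=0$, give
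\[
s=\phi(0,y)\,g(y)\,\big(1+O(1/|y|)\big).
\]
So the entire function $yg(y)$ tends to $s$ at infinity, and is therefore constant. It vanishes at the origin, and hence $s=0$. \qed

\end{document}
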